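\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Doubly twisted structures]{Compact manifolds with a doubly twisted structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C12, Secondary 53C18}
\keywords{Doubly twisted structure, conformal product, Hopf manifold, decomposition theorems.}

\begin{abstract}
We study compact Riemannian manifolds with two complementary, orthogonal and umbilic foliations, under no hypothesis on their mean curvature. If both foliations have dimension at least two, we prove that the manifold is covered by the product of two leaves unless it is a Hopf manifold. The bound on the dimensions is sharp. We also describe the case in which one foliation has dimension one. As a consequence, in dimension at least four every compact simply connected manifold with such a structure is a global doubly twisted product, which proves a conjecture of Jiang.
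\end{abstract}

\maketitle

\section{Introduction}

A doubly twisted product $M_1\times_{(\lambda_1,\lambda_2)}M_2$ of two semi-Riemannian manifolds carries the metric $\lambda_1^2g_1+\lambda_2^2g_2$, where $\lambda_1,\lambda_2$ are arbitrary positive functions on $M_1\times M_2$. It is doubly warped when each $\lambda_i$ is a function on the opposite factor. A pair of complementary, orthogonal and umbilic foliations is called a \textit{doubly twisted structure}, and it is locally a doubly twisted product, \cite{Ponge}. It is locally doubly warped when both mean curvature vector fields are closed. In the Riemannian case, doubly twisted structures are the same as conformal product structures, that is, orthogonal splittings which are parallel for a Weyl connection, \cite{BM}.

The De Rham-Wu Theorem suggests two questions about such a structure: whether the universal cover is a product, and how the manifold is recovered from its leaves. The first was answered in \cite{Koike} and \cite{Ponge} under conditions on the mean curvature. For the second, Guti\'errez and Olea \cite[Theorem 3.4 and Corollary 3.5]{GO}, extending work of Wang \cite{Wang}, proved that a quotient of a doubly warped product is normally covered by the product of the two leaves through any point without holonomy. They also showed that this can fail for a twisted product of two lines.

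For general doubly twisted structures on compact manifolds only special cases were known. Closed Weyl connections are covered by the theorems of Fried \cite{Fried} and Kourganoff \cite{Kourganoff}, and two foliations of dimension two by a theorem of Beauville \cite{Beauville}. Recently Jiang \cite{Jiang2} proved that a real-analytic structure on a compact simply connected manifold is a global product. His proof uses Tarquini's theorem on analytic conformal foliations \cite{Tarquini}, whose smooth version is an open question. He conjectured that analyticity is unnecessary in dimension at least five, having found a smooth counterexample on $\mathbb S^3$ in \cite{Jiang1}.

Our main result is Theorem \ref{main}. It says that a compact Riemannian manifold with a doubly twisted structure whose foliations have dimension at least two is either normally covered by the product of the two leaves through any point without holonomy, or is a Hopf manifold, a quotient of $(\R^p\times\R^q)\setminus\{0\}$ by linear maps. Thus, for compact manifolds, the covering theorem of \cite{GO} needs neither closed mean curvature nor the assumption that the manifold is a quotient of a product, and the exceptions are explicit. The statement is false for a foliation of dimension one (Example \ref{rankone}). Compactness cannot be replaced by completeness, since every domain of $\R^p\times\R^q$ has a complete conformally Euclidean metric.

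After the preliminaries, section 3 treats quotients of doubly twisted products in any signature. Sections 4 to 6 show that the universal cover is a product outside the Hopf case. We locate a point to which the product structure does not extend and rescale the two factors separately around it, in the spirit of Zalcman's lemma \cite{Zalcman}. Compactness then produces contractions near that point, an idea which goes back to Fried \cite{Fried}, and we show that the point is isolated.

In the last section we treat a foliation of dimension one and obtain Jiang's conjecture, in every dimension $n\geq4$ (Corollary \ref{conj}). We neither use nor settle the smooth version of Tarquini's theorem. For dimension three, see \cite{BG}.

\section{Preliminaries}

Except in section 3, $M$ is a compact connected Riemannian manifold with a doubly twisted structure $(\F_1,\F_2)$. We call $\F_1$ horizontal and $\F_2$ vertical, and denote their dimensions by $p$ and $q$. Until section 7 we assume $p,q\geq2$. We say that $\widetilde M$ \textit{splits} if the universal cover is a product whose canonical foliations are the lifted ones. It is then a doubly twisted product, \cite{Ponge}. The letters $c,C$ denote positive constants, and $a\approx b$ means $c\leq a/b\leq C$.

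\begin{definition}
Let $A,B$ be Riemannian manifolds of dimensions $p,q$ and $D\subset A\times B$ an open set. A \textit{product map} $f:D\to M$ is a local diffeomorphism sending the canonical foliations to $\F_1,\F_2$, with $f^*g=\alpha^2g_A+\beta^2g_B$. Its restrictions to $y=\mathrm{const}$ and $x=\mathrm{const}$ are its horizontal and vertical \textit{slices}. It is \textit{simple} if $f(x,\cdot)=f(x',\cdot)$ near some $y$ only when $x=x'$, and likewise with the factors interchanged.
\end{definition}

We fix a finite atlas of injective product maps, the \textit{product charts}. Since the mean curvatures are bounded, every product map satisfies
\begin{equation}\label{mixed}
|\nabla_y\log\alpha|\leq C\beta,\qquad |\nabla_x\log\beta|\leq C\alpha .
\end{equation}
Two conformal immersions $U\to F_1(z)$ and $V\to F_2(z)$ into the leaves through $z$, passing through $z$ and with images of small enough diameter, are slices of a product map on $U\times V$. We call them a \textit{small cross}.

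If two product maps take the same value, then locally $f'=f\circ(\phi,\psi)$ with $\phi,\psi$ conformal. We call $(\phi,\psi)$ a \textit{transition}, and a \textit{symmetry} if $f=f'$. In dimension at least two a conformal map is determined by its germ at a point. So such an identity persists on every connected open set where both sides are defined. We use this without mention.

Let $h$ be a conformal immersion with $\|dh\|=\alpha=e^w=\zeta^{-2}$. Its Schwarzian tensor \cite{OS} is $S_h=\nabla dw-dw\otimes dw+\frac12|dw|^2g$, where $g$ is the metric of the source. Equivalently,
\begin{equation}\label{hess}
\nabla d\zeta=\zeta^{-1}\bigl(|d\zeta|^2g-d\zeta\otimes d\zeta\bigr)-\tfrac12\zeta S_h .
\end{equation}
Contracting with $\nabla\zeta$, and evaluating along a unit speed geodesic, we get
\begin{equation}\label{ode}
\bigl|\,d|\nabla\zeta|\,\bigr|\leq\tfrac12\zeta|S_h|,\qquad \zeta''\geq-\tfrac12\zeta|S_h| .
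\end{equation}

In dimension at least three, $S_h=P-h^*P'$, where $P,P'$ are the Schouten tensors of the source and the target. In dimension two the same formula holds for maps preserving M\"obius structures, if we put $P=S_\chi$ for any M\"obius chart $\chi$. We give a two-dimensional leaf the M\"obius structure of its uniformization, and a slice the induced one. Two-dimensional factors will carry Euclidean metrics, by means of isothermal coordinates.

A null-homotopic loop in a leaf has trivial holonomy. Hence the slices of a simple product map lift injectively to the universal covers of the leaves. In dimension two, the Kraus-Nehari bound for the Schwarzian derivative of a univalent function \cite{Nehari} then gives $|P|\leq Cd^{-2}$ at the centre of any disc of radius $d$ in the slice. This is the only role of simplicity in the estimates. Applied to the product charts, it shows that the tensors $P$ of the leaves are bounded. In every dimension we therefore have
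\begin{equation}\label{schw}
|S_h|\leq|P|+C\alpha^2,\qquad |S_\phi|\leq|P|+\|d\phi\|^2|P'|
\end{equation}
for a slice $h$ and for a factor $\phi$ of a transition, where $P,P'$ are the tensors of the slices involved.

\begin{lemma}\label{grad}
Let $h$ be a conformal immersion of a relatively compact geodesic ball $B(x,r)$.
\begin{enumerate}
\item If $|S_h|\leq C_0r^{-2}$, then $|\nabla\log\alpha|(x)\leq C/r$, with $C$ depending only on $C_0$.
\item Suppose that $|S_h|\leq C_0(r^{-2}+\alpha^2)$ and $r\alpha(x)\geq c_0$. For $K\geq K(c_0,C_0)$ there is a path in $B(x,r/2)$, whose image has length at most $2/K$, from $x$ to a point $x'$ with $\alpha(x')\geq\alpha(x)$ and $|\nabla\log\alpha|(x')\leq2K\alpha(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=|\nabla\zeta|$ and follow $-\nabla\zeta/u$ from $x$.

(1) By \eqref{ode}, $u$ changes by at most $C_0\zeta(x)/r$ within distance $r/2$. If $u(x)>(C_0+2)\zeta(x)/r$, then $\zeta$ would reach zero.

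(2) Continue while $\zeta u>K$. The distance travelled is at most $\zeta(x)^2/2K<r/2$, so the path stops at a point with $\zeta_1u_1\leq K$, with equality unless it is trivial. Along it $|S_h|\leq C\zeta^{-4}$, so $|du/d\zeta|\leq C/(K\zeta^2)$. For large $K$ this gives $u\geq K/2\zeta_1$. The image has length $\int\zeta^{-2}u^{-1}d\zeta\leq2/K$.
\end{proof}

We call a point \textit{normalized} if $|\nabla_x\log\alpha|\leq C\alpha$ and $|\nabla_y\log\beta|\leq C\beta$ there. Reading $f$ in a product chart, we see that a short move in one factor, as in (2), changes the stretch of the other factor by a bounded ratio and preserves its gradient bound, up to the constant.

\begin{lemma}\label{compact}
Let $f_n,f_n'$ be simple product maps whose domains exhaust convex open sets $D,D'\subset\R^p\times\R^q$, for metrics which converge smoothly to the Euclidean ones.
\begin{enumerate}
\item Let $\Psi:E\to D$ be a pair of conformal immersions on a convex open set $E\subset D'$. If transitions $\Psi_n$ with $f_n'=f_n\circ\Psi_n$ converge to $\Psi$ near one point, then they extend, for large $n$, to any compact convex subset of $E$ containing it, and converge there.
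\item Suppose that $\alpha_n\approx\beta_n\approx1$ at normalized points which converge in $D$. Then a subsequence of $f_n$ converges on $D$ to a simple product map $F$, and $f_n=F\circ\Psi_n$ with $\Psi_n\to id$ on compact sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We continue $\Psi_n$ along segments by lifting $f_n'$ through $f_n$. While the lift stays in a compact subset of $D$, \eqref{schw} is a differential inequality for the logarithm of the stretch of each factor and its gradient. Thus, if the $2$-jet of $\Psi_n$ at a point is close to that of $\Psi$, then $\Psi_n$ extends to a ball of uniform radius with bounded $2$-jet. The higher derivatives are bounded too, by Cauchy's estimates in dimension two and by differentiating $S=P-\phi^*P'$ otherwise. Any limit is conformal between Euclidean domains, hence analytic, hence equal to $\Psi$. Finitely many such steps cover a compact set.

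(2) The same argument bounds the two slices through the given point on small balls. These form a small cross, so a subsequence converges near that point. By (1), $f_n=f_m\circ\Psi_{mn}$ with $\Psi_{mn}\to id$ on compact subsets of $D$ as $m,n\to\infty$. Fixing $m$ gives bounds for $f_n$ on these sets, and the convergence follows. The relation $f_n=F\circ\Psi_n$ comes from the inverse function theorem, and it shows that $F$ is simple.
\end{proof}

If $p\geq3$, paths in a horizontal leaf have Cartan developments in $\mathbb S^p$, which are preserved by conformal maps, \cite{Sharpe}. Developing the geodesics which start at $z$, we get an embedding $\kappa_z$ of the ball $B(z,\rho)$ of the leaf in $\mathbb S^p$, defined up to a M\"obius map, with $\rho$ independent of $z$. Given the germ at $z$ of a conformal map to $\mathbb S^p$, we can choose $\kappa_z$ to agree with its continuation along every radius, as far as the latter exists.

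\begin{lemma}\label{entire}
Let $F$ be a simple product map on $\R^p\times V$, with the Euclidean metric on $\R^p$.
\begin{enumerate}
\item Each horizontal slice is a covering of its leaf, unless the leaf is covered by $\mathbb S^p$. In the latter case the derivative of the holonomy along paths in the leaf is bounded above and below.
\end{enumerate}
Suppose now that the horizontal slices are coverings.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $|\nabla_x\log\alpha|\leq C\alpha$, and the horizontal factor of a symmetry of $F$ is a similarity of $\R^p$.
\item Let $p\geq3$ and let $f=F\circ(\theta,\vartheta)$ near a point, where $f$ has Euclidean horizontal factor. If $f$ continues from that point along a horizontal path which tends to infinity and on which $\beta_f\to0$, then $\theta$ is a similarity.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h$ be the slice. If $p=2$, it lifts to an injective conformal map of $\mathbb C$ into a simply connected surface, which is onto unless the surface is a sphere. If $p\geq3$, choose $\kappa_z$ to be the inverse of $h$ near $z=h(x)$. Then $h\circ\kappa_z=id$ along each radius until $\kappa_z=\infty$. If the value $\infty$ is never taken, $h$ has inverse branches on balls of uniform radius and is a covering. Otherwise $h\circ\kappa_z=id$ away from $\kappa_z^{-1}(\infty)$ by continuity, and $h$ extends to a local diffeomorphism of $\mathbb S^p$. The last assertion follows from compactness of the universal cover of the leaf.

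(2) The slices have $P=0$, so Lemma \ref{grad}(1) applies to their inverse branches. A symmetry lifts to a conformal diffeomorphism of $\R^p$.

(3) By Liouville's theorem $\theta$ is a M\"obius map, and the identity continues along the path by lifting. If $\theta(\infty)\neq\infty$, then $\beta_f=\beta_F(\theta x,\vartheta y)\|d\vartheta\|$ has a positive limit.
\end{proof}

\begin{lemma}\label{linear}
An injective conformal contraction $\psi$ of a Riemannian ball into a compact subset of itself, orientation preserving in dimension two, is conjugate to a linear similarity by a conformal embedding of the ball in Euclidean space.
\end{lemma}
\begin{proof}
Near the fixed point this is Koenigs' theorem in dimension two. In higher dimension the Weyl and Cotton tensors, in the dimensions where they are conformal invariants, are invariant under a contraction and so vanish. Thus $\psi$ is locally a M\"obius map with an attracting fixed point, which is conjugate to a linear similarity. The conjugacy extends by iteration.
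\end{proof}

\section{Quotient of a doubly twisted product}

As in \cite{GO}, a point has \textit{no holonomy} if the two leaves through it have trivial holonomy. The next result is the elementary part of the paper. It replaces the closedness of the mean curvature in \cite{GO} by the rigidity of conformal maps.

\begin{theorem}\label{quotient}
Let $M=(M_1\times_{(\lambda_1,\lambda_2)}M_2)/\Gamma$ be a connected semi-Riemannian quotient, where $\Gamma$ acts freely and properly by isometries preserving each canonical foliation. Suppose that each $M_i$ has dimension at least three or is a definite surface. Then the points with no holonomy are dense. For each such point $x_0$ there is a normal semi-Riemannian covering map
\[
\Phi:F_1(x_0)\times_{(\rho_1,\rho_2)}F_2(x_0)\to M
\]
of degree $card(F_1(x_0)\cap F_2(x_0))$, with $\Phi(x,x_0)=x$ and $\Phi(x_0,y)=y$. Here $\rho_1,\rho_2$ are positive functions on the product.
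\end{theorem}
\begin{proof}
The elements of $\Gamma$ are pairs $(\phi,\psi)$ of conformal maps, which are determined by their germs. Let $\Gamma_1$ and $\Gamma_2$ be the normal subgroups defined by $\psi=id$ and $\phi=id$, and let $x_0$ be the class of $(a,b)$. The holonomy of $F_1(x_0)$ consists of the germs at $b$ of those $\psi$ which fix $b$. So it is trivial exactly when the stabilizer of $b$ is $\Gamma_1$, and then $F_1(x_0)=M_1/\Gamma_1$. The same holds for $F_2(x_0)$. Fixed sets of nontrivial conformal maps are nowhere dense, so density follows from Baire's theorem.

The map $\Phi$ is the projection of $(M_1\times M_2)/(\Gamma_1\times\Gamma_2)$ onto $M$. Finally, the points of $F_1(x_0)\cap F_2(x_0)$ are the classes of the points $(\phi a,b)$ with $(\phi,\psi)\in\Gamma$. Two elements give the same point exactly when they agree modulo $\Gamma_1\times\Gamma_2$.
\end{proof}

\begin{example}\label{rankone}
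Let $\mathbb Z^p$, $p\geq2$, act on $\R^p$ by translations and on $\mathbb S^1$ through $p$ diffeomorphisms of infinite order with disjoint supports. Give $M=(\R^p\times\mathbb S^1)/\mathbb Z^p$ the flat metric on the horizontal leaves and any metric on the circles. This is a doubly twisted structure. Every point of $\mathbb S^1$ has a nontrivial stabilizer, so no horizontal leaf is simply connected. But the action on $\mathbb S^1$ is faithful, so any product which covers $M$ preserving the foliations has a simply connected horizontal factor. Thus $M$ is not covered in this way by a product of two leaves.
\end{example}

\section{Corners}

Write $z=(x,y)\in\R^p\times\R^q$, $H=\{x_1+y_1<0\}$ and $e=(-e_1,-e_1)$.

\begin{definition}
A \textit{corner} is a simple product map $f$ on a Euclidean ball $G\subset H$ with $0\in\partial G$, which does not extend to a product map near $0$. The metrics of the factors are smooth near the origin and Euclidean at the origin.
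\end{definition}

Suppose that a product map on a domain does not extend to a smooth boundary point whose normal is neither horizontal nor vertical. In suitable coordinates it restricts to a corner. Only simplicity needs comment. Take a tangent ball and, in it, a slice $U\times\{y_0\}$ on which $f$ is injective, with $0\in U$. An identity $f(x,\cdot)=f(x',\cdot)$ with $x,x'\in U$ continues along a segment to $y_0$, so $x=x'$. The other factor is analogous, and it remains to shrink the ball.

\begin{lemma}\label{exists}
If $\widetilde M$ does not split, there is a corner.
\end{lemma}
\begin{proof}
A rectangle is a map $[0,1]^2\to M$ whose horizontal and vertical segments lie in leaves of $\F_1$ and $\F_2$. If every horizontal path and every vertical path with the same origin are two sides of a rectangle, then $\widetilde M$ splits, \cite{Kashiwabara,BH}. Subdividing the paths, it is enough that any two immersions of closed unit balls $\overline U\to F_1(z)$, $\overline V\to F_2(z)$, centred at $z$, be slices of a product map on $U\times V$.

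Let $\mathcal D$ be the set of $(x,y)$ such that the radii $[0,x]$ and $[0,y]$ span a rectangle. It is open and contains both axes, and the fourth vertex defines a product map on it. If $\mathcal D$ does not contain $U\times V$, take the least $\tau>0$ for which
\begin{equation}\label{hartogs}
\{|x|^2|y|^2\leq\tau(1-|x|^2)(1-|y|^2)\}
\end{equation}
contains a point $w\notin\mathcal D$. Both coordinates of $w$ are nonzero and interior, so the boundary of this set is smooth at $w$, with a normal which is neither horizontal nor vertical. An extension to $w$ would complete its rectangle.
\end{proof}

From now on we suppose that $\widetilde M$ does not split. A \textit{blow-up} of a corner $f$ is a limit, as in Lemma \ref{compact}(2), of maps $f(x_n+\lambda_nx,y_n+\mu_ny)$ with $x_n,y_n,\lambda_n,\mu_n\to0$. By a diagonal argument, a limit of rescalings of a blow-up is again a blow-up.

\begin{lemma}\label{noentire}
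If a blow-up $F$ is defined on $\R^p\times V$, its horizontal slices are coverings. No blow-up is defined on all of $\R^p\times\R^q$.
\end{lemma}
\begin{proof}
Each value of $F$ equals $f(z_n)$ for points $z_n\to0$ with $\beta(z_n)\to\infty$. A horizontal segment in $G$ joins $z_n$ to a fixed compact subset of $G$, where $\beta$ is bounded. So the derivative of the holonomy in that leaf is unbounded, and Lemma \ref{entire}(1) applies.

If $F$ were defined everywhere, all its slices would be coverings. Lifting the two central slices of a product chart would give inverse branches of $F$ on sets of uniform size. Then $F$ would be a covering and $\widetilde M$ would split.
\end{proof}

Let $\mathcal C=\{x_1+y_1\leq-|z|/2\}$. A corner has \textit{horizontal type} if $|z|\alpha$ is unbounded near $0$ in $\mathcal C$, and \textit{vertical type} if $|z|\beta$ is. It is \textit{balanced} if it has neither type.

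\begin{lemma}\label{blow}
A corner of horizontal type has a blow-up
\[
F=\lim f(x_n+\lambda_nx,r_ny),\qquad \lambda_n/r_n\to0,\qquad x_n/r_n\to\bar x,
\]
defined on $\R^p\times\mathbb H$, where $\mathbb H=\{y_1<-\bar x_1\}$. For some $\bar y\in\mathbb H$ it satisfies $\alpha_F(0,\bar y-\tau e_1)\leq(1+\tau)^{-1/2}$ for all $\tau\geq0$.
\end{lemma}
\begin{proof}
Take points $z^*=(x^*,y^*)\in\mathcal C$ with $z^*\to0$ and $|z^*|\alpha(z^*)\to\infty$. For a small fixed $t_0$ and $0\leq t\leq t_0$, put $r=|z^*|+t$ and $u=1-4|x-x^*|/r$. The points $(x,y^*-te_1)$ with $u\geq0$ lie in $G$ and in a fixed closed cone of $H$, and have norm $\approx r$. Let $z_n=(x_n,y_n)$ maximize $\alpha u r^{1/2}$ among them, with parameters $r_n,u_n$, and put $\lambda_n=1/\alpha(z_n)$.

The maximum tends to infinity, so $r_n\to0$. Moreover $u_nr_n/\lambda_n\geq|z^*|\alpha(z^*)\to\infty$. Maximality gives $\alpha\leq2/\lambda_n$ on the horizontal ball of radius $u_nr_n/8$ about $z_n$, so Lemma \ref{grad}(1) gives the horizontal gradient bound. Since $u$ increases with $t$, it also gives
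\[
\alpha(x_n,y_n-\tau r_ne_1)\leq\lambda_n^{-1}(1+\tau)^{-1/2}.
\]
Differentiating at $\tau=0$ and using \eqref{mixed}, we get $r_n\beta(z_n)\geq c$.

By Lemma \ref{grad}(2) there is a normalized point in the same vertical slice with $\alpha\approx1/\lambda_n$ and $\mu_n=1/\beta\leq Cr_n$. If $\mu_n/r_n\to0$ along a subsequence, rescaling by $(\lambda_n,\mu_n)$ would contradict Lemma \ref{noentire}. Hence $\mu_n\approx r_n$, and we apply Lemma \ref{compact}(2) with $\bar y=\lim y_n/r_n$.
\end{proof}

The purpose of this blow-up is to produce an exact symmetry.

\begin{definition}\label{modeldef}
A \textit{self-similar model} consists of a pair $\delta=(\phi,\psi)$ of linear contracting similarities and a product map $\Phi$ on $E\times V$, for the Euclidean metrics. Here $E\subset\R^p$ and $V\subset\R^q$ are connected open sets with $0\in V$ and $\psi V\subset V$. We require the following.
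\begin{enumerate}
\item There is $x_0\in E$ with $\phi x_0\in E$ and $\Phi\circ\delta=\Phi$ near $\{x_0\}\times V$.
\item There is a connected open set $V_0\subset V$, meeting $\psi V_0$, such that $\Phi|_{E\times V_0}$ extends to a simple product map on $\R^p\times V_0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{model}
If there is a corner of horizontal type, there is a self-similar model.
\end{proposition}
\begin{proof}
Let $F$ be as in Lemma \ref{blow}. We first construct a symmetry of $F$. By \eqref{mixed} and the decay of $\alpha_F$, there are $\tau_k\to\infty$ with $\tau_k\beta_F(0,\bar y-\tau_ke_1)\geq c$. Put $l_k=1/\alpha_F(0,\bar y-\tau_ke_1)\to\infty$. The horizontal gradient bound holds by Lemma \ref{entire}(2). As in the previous proof, Lemmas \ref{grad}(2) and \ref{noentire} show that a subsequence of $F(l_kx,\tau_ky)$ converges on $\R^p\times\{y_1<0\}$.

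Fix large indices $j\ll k$ and put $Y=-\tau_ke_1$. The transition between the corresponding rescalings gives a symmetry $(\phi,\psi)$ of $F$ near $\R^p\times\{Y\}$. Here $\phi$ is a contracting similarity whose orthogonal part is close to the identity, and $\psi(y)=\tau_j\psi_*(y/\tau_k)$ with $\psi_*$ close to the identity near $-e_1$.

Next we transfer it to the maps $f_n=f(r_n\,\cdot)$, whose domains exhaust $H$. We have $f_n=F\circ(\theta_n,\vartheta_n)$ near $(x_n/r_n,\bar y)$, with $\vartheta_n\to id$ on compact subsets of $\mathbb H$. The slices of $F$ are coverings, so $\theta_n$ continues over the horizontal slices of the domain of $f_n$ at these heights. These contain arbitrarily large balls. By \eqref{schw}, $|S_{\theta_n}|\leq CR^{-2}$ on $B(0,R)$ for each $R$ and large $n$. Lemma \ref{grad}(1) then shows that
\[
(\lambda_n/r_n)\,\theta_n+x_n/r_n\longrightarrow id
\]
on compact subsets of $\R^p$. Therefore $\phi_n=\theta_n^{-1}\phi\,\theta_n$ converges to $\phi_0(x)=\bar x+d\phi(x-\bar x)$, and $\psi_n=\vartheta_n^{-1}\psi\,\vartheta_n$ converges to $\psi$ near $Y$.

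Given a large $T$, take $x_0$ far out in the direction $-e_1$ and a bounded convex open set $E$ containing $x_0$ and $\phi_0x_0$, such that $\overline E\times\overline B(0,T)\subset H$. Then $(\phi_n,\psi_n)$ is a symmetry of $f_n$ near $(x_0,Y)$, and \eqref{schw} gives $|S_\psi|\leq CT^{-2}$ near $Y$. As $T$ is arbitrary, $\psi$ is a M\"obius map, even when $q=2$. Since $\psi_*$ is close to the identity, $\psi$ contracts $V=B(0,2\tau_k)$ into $B(0,3\tau_j)$.

Fix $T>3\tau_k$. By Lemma \ref{compact}(1), $\psi_n$ extends to $\overline V$ and converges there to $\psi$. So for a fixed large $n$ it is a contraction of $V$, and Lemma \ref{linear} linearizes it. In these vertical coordinates, and in the horizontal coordinates $\theta_n$ centred at the fixed point of $\phi$, the map $f_n$ on $E\times V$ is a model. For $V_0$ we take a neighbourhood in $\mathbb H$ of the segment from $Y$ to $\psi Y$, over which $F$ provides the extension.
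\end{proof}

\section{Hopf manifolds}

\begin{definition}
A \textit{Hopf manifold} is a quotient of $(\R^p\times\R^q)\setminus\{0\}$ by a group of pairs of linear similarities which acts freely and contains, with finite index, the group generated by a pair of contractions. It carries the canonical foliations and any metric which lifts to the form $\alpha^2|dx|^2+\beta^2|dy|^2$.
\end{definition}

Such metrics exist by a partition of unity. Suppose that a product map $\Phi:(\R^p\times\R^q)\setminus\{0\}\to M$ is invariant under a pair $\delta$ of linear contracting similarities. Then $M$ is a Hopf manifold. In fact, $\Phi$ factors through a compact manifold, so it is the universal covering. Its deck transformations are pairs of conformal diffeomorphisms of $\R^p$ and $\R^q$ which fix the origin.

In this section we fix a self-similar model. The maps $\Phi\circ\delta^k$ on $\phi^{-k}E\times\psi^{-k}V$ continue one another. So, for each $y\in\R^q$, we have a germ at $(\phi^{-k}x_0,y)$ for all large $k$. Note that $x_0\neq0$, since $\Phi$ is locally injective. Joining the points $\phi^{-k}x_0$ by the images of a fixed path in $E\setminus\{0\}$, we get a horizontal path tending to infinity on which $\beta\to0$. We call it the \textit{tail} at height $y$.

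Let $W$ be the set of those $y$ for which these germs extend to a product map on $\R^p\times V'$, with $V'$ a neighbourhood of $y$, satisfying the horizontal half of the simplicity condition. That condition spreads from any open set of heights to any connected set of heights containing it. The set $W$ is open and $\psi$-invariant and contains $V_0$. We obtain a $\delta$-invariant product map on $\R^p\times W$, still denoted by $\Phi$. By local injectivity $0\notin W$. The tails and Lemma \ref{entire}(1) show that its horizontal slices are coverings.

\begin{lemma}\label{key}
Let $z_n=(x_n,y_n)\in\R^p\times W$ converge to $w$. Suppose that for some $\lambda_n,\mu_n>0$ the maps $\Phi(x_n+\lambda_nx,y_n+\mu_ny)$ are defined on a fixed ball about the origin and converge there to a product map. Then $w\in\R^p\times W$ or $w=0$.
\end{lemma}
\begin{proof}
Put $\Lambda_n(x,y)=\delta^{k_n}(x_n+\lambda_nx,y_n+\mu_ny)$. We choose the integers $k_n$ and a subsequence so that the horizontal linear parts converge to an invertible map. For large $m,n$ we have $\Phi\Lambda_n=\Phi\Lambda_m\Psi$ near $0$, with $\Psi$ close to the identity. So $(\phi',\psi')=\Lambda_m\Psi\Lambda_n^{-1}$ is a symmetry of $\Phi$, and $\phi'$ is a similarity whose linear part is close to the identity. Conjugating by $\delta^k$, we get
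\[
\Phi(\phi^k\phi'\phi^{-k}x,\psi^k\psi'y)=\Phi(x,\psi^ky).
\]
For $x$ near $x_0$ and large $k$, both arguments lie in a fixed neighbourhood of $(x_0,0)$ on which $\Phi$ is injective. Hence $(\phi',\psi')=id$.

Fixing $m$, we see that $\delta^{k_n}z_n=\Lambda_m\Psi(0)$ stays in a compact subset of $\R^p\times W$. Since $z_n$ is bounded and $0\notin W$, the integers $k_n$ are bounded above. If they are bounded, then $w\in\R^p\times W$. Otherwise $w=0$.
\end{proof}

\begin{proposition}\label{hopfa}
If there is a self-similar model and $q\geq3$, then $M$ is a Hopf manifold.
\end{proposition}
\begin{proof}
Let $b\in\partial W$ be the limit, as $t\to0$, of a unit speed path $\sigma(t)$ in $W$ with $dist(\sigma(t),\partial W)\geq ct$. We claim that $\Phi$ extends, along $\sigma$, to a neighbourhood of every point $(x,b)\neq0$.

Let $U\subset\R^p$ be a compact set with $0\notin U\times\{b\}$. Then $t\beta(x,\sigma(t))\to0$ uniformly on $U$. Otherwise Lemmas \ref{grad}(2) and \ref{entire}(2) would give normalized points, and hence convergent rescalings, contradicting Lemma \ref{key}.

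Put $\zeta=\beta^{-1/2}$. Given $\eta>0$, we have $\zeta^2\geq t/\eta$ for small $t$. The vertical slices have $P=0$, so \eqref{ode} gives $|\nabla_y\zeta|\leq C_\eta+C\eta^{3/2}t^{-1/2}$ along $\sigma$, uniformly on $U$. Thus, for $t<t_1$,
\[
\zeta(x,\sigma(t))\geq t_1^{1/2}\bigl(\eta^{-1/2}-C_\eta t_1^{1/2}-2C\eta^{3/2}\bigr).
\]
This is positive if $\eta$, and then $t_1$, are small. So $\beta$ is bounded on $U\times\sigma$, and by \eqref{mixed} so is $\alpha$.

The set of $x$ for which $\Phi$ extends to $(x,b)$ is open, and it contains far points of the tail. Let $x$ be a limit point of it with $(x,b)\neq0$. By the bound on $\alpha$, the horizontal slice at height $\sigma(t)$ over a small ball about $x$ has small image for all $t$. Together with the vertical slice near $(x',b)$, for a point $x'$ of the set in that ball, it forms a small cross. Hence $\Phi$ extends to $(x,b)$, and the claim follows by connectedness.

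Apply the claim with $b=0$, taking for $\sigma$ the union of the images under the maps $\psi^k$ of a path in $W$ from a point $y$ to $\psi y$. We obtain an extension to $\mathcal A\times V'$, where $\mathcal A$ is a compact annulus with $x_0$ and $\phi x_0$ in its interior and $V'$ is a ball about $0$. It is $\delta$-invariant where this makes sense. Spreading it by $\delta^{-1}$, we see that every point of $\R^q$ has a neighbourhood $V''$ such that the germs along the tails extend to $\{|x|>R\}\times V''$ for some $R$.

If $W\neq\R^q\setminus\{0\}$, some $b\neq0$ in $\partial W$ lies on the boundary of a ball contained in $W$. Apply the claim along a radius. The resulting extension near $\{|x|\leq R+1\}\times\{b\}$ agrees with the one near infinity, because both agree with $\Phi$ along that radius. Thus $b\in W$, a contradiction. So $W=\R^q\setminus\{0\}$, and $\Phi$ extends to the complement of the origin.
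\end{proof}

The following variant allows $q=2$.

\begin{proposition}\label{hopfb}
If there is a self-similar model, $p\geq3$, and every corner has horizontal type, then $M$ is a Hopf manifold.
\end{proposition}
\begin{proof}
Let $\overline U\subset\R^p$ and $\overline V'\subset\R^q$ be smoothly embedded closed balls with $0\notin U\times V'$. Suppose that $V'$ is centred at a point of $W$, and that $U$ is centred at a point $\phi^{-k}x_0$ with $\overline V'\subset\psi^{-k}V$. We claim that the two central slices of $\Phi$ belong to a product map on $U\times V'$.

If not, the proof of Lemma \ref{exists} gives a corner at a point $w\in U\times V'$. The horizontal slices of \eqref{hartogs} are connected and contain the centre of $U$, so the horizontal slices of the corner continue to the tails. Take the blow-up $F$ of Lemma \ref{blow}. By Lemma \ref{entire}(3), the transitions from the corner to $F$ are horizontally similarities. So $F$ extends the germs along the tails to all of $\R^p$, at the heights used in the blow-up. These heights therefore lie in $W$, and the corner agrees with $\Phi$ there. Since $w\neq0$, Lemma \ref{key} gives $w\in\R^p\times W$. Then $\Phi$ extends the corner, a contradiction.

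Taking $V'\subset\R^q\setminus\{0\}$ and $U$ arbitrarily large, we get $W=\R^q\setminus\{0\}$. Taking $U\subset\R^p\setminus\{0\}$ and $0\in V'$, we extend $\Phi$ to the complement of the origin.
\end{proof}

\section{Global decomposition}

It remains to study balanced corners. Consider a simple product map $F$, for the Euclidean metrics, on a half-space $\{\langle u,x\rangle+\langle v,y\rangle<0\}$ with $u,v\neq0$. We call it \textit{tame} if its dilations $F(r\,\cdot)$, $r>0$, form a relatively compact family of product maps. By Lemma \ref{compact} it is enough to check this near one point. On each closed cone of the half-space, a tame map satisfies $\alpha\approx\beta\approx1/|z|$ and is injective on the balls $B(z,c|z|)$. In particular it does not extend to $0$. After linear changes in the factors we may always take the half-space to be $H$.

\begin{lemma}\label{balanced}
If $f$ is a balanced corner, the maps $f(r\,\cdot)$ are relatively compact as $r\to0$, and their limits are tame.
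\end{lemma}
\begin{proof}
By Lemma \ref{grad}(1) and \eqref{mixed}, the gradients of $\log\alpha$ and $\log\beta$ are $O(1/|z|)$ on the cone $\{x_1+y_1\leq-\frac34|z|\}$. So it suffices to bound $r\alpha(re)$ and $r\beta(re)$ from below.

They cannot both be small. Otherwise the slices through $re$, over neighbourhoods of the segments from $-re_1$ to $0$, would form a small cross and extend $f$ to $0$. Suppose that $r\beta(re)\to0$ along a sequence, so that $r\alpha(re)\geq c$. For fixed $T$, \eqref{mixed} shows that $\alpha$ is almost constant on the vertical segment from $re$ to $re-(0,Tre_1)$. At its end $|z|\alpha\geq cT/2$, which is impossible for large $T$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{rigid}
Let $p\geq3$ and let $F$ be tame on $H$. If $F_n=F(r_n\,\cdot)$ and $F'_n=F(r_n'\,\cdot)$ have the same limit, then for large $n$ the transition close to the identity with $F_n=F_n'\circ(\phi_n,\psi_n)$ is affine.
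\end{lemma}
\begin{proof}
Let $\iota(x)=x/|x|^2$. The M\"obius map $\phi_n$ can be written as $A_n\circ\iota(\iota(\cdot)+v_n)$, with similarities $A_n\to id$ and $v_n\to0$. Suppose that $v_n\neq0$ along a subsequence, and put $T_n=1/|v_n|$ and $v=\lim T_nv_n$. Interchanging $F_n$ and $F_n'$ changes the sign of $v$, so we may suppose $\langle v,e_1\rangle\leq0$.

Rescale both maps by $T_n$. The horizontal factor of the transition then converges to $\hat\phi=\iota(\iota(\cdot)+v)$. The identity continues along the segment $\{(-se_1,-e_1/T_n):1/T_n\leq s\leq1/4\}$, because this segment and its image lie in $H$. At $s=1/4$ both converge to points of $H$. By tameness, a subsequence of the vertical factors therefore converges near $0$ to a local diffeomorphism $\hat\psi$ which fixes $0$.

Choose a small $y$ such that $\hat\psi(y)$ has negative first coordinate. The points $\hat\phi(-se_1)=\iota(v-e_1/s)$, $s\geq1/4$, form a bounded circular arc in $\{x_1\leq0\}$. So, for large $n$, the transition sends the ray $\{(-se_1,y):s\geq1/4\}$ to a relatively compact arc of finite length in $H$. But the image of this ray in $M$ has infinite length, since $\alpha\approx1/|z|$. This contradiction shows that $\phi_n$ is a similarity.

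The identity now continues along the whole horizontal ray from $e$ in the direction $-e_1$. Tameness at scale $s$ shows that $\psi_n$ extends to a ball of radius $cs$ with second derivatives $O(1/s)$. Letting $s\to\infty$, we see that $\psi_n$ is affine.
\end{proof}

\begin{proposition}\label{hopfc}
Suppose that $p\geq3$ and that no corner has vertical type. If there is a balanced corner, then $M$ is a Hopf manifold.
\end{proposition}
\begin{proof}
We first show that a tame map $F$ on $H$ extends to every $w\in\partial H\setminus\{0\}$. Otherwise it gives a corner at $w$.

Suppose that this corner has horizontal type, and consider the rescalings of Lemma \ref{blow}. Horizontal rays in the direction $-e_1$ stay in $H$, and $\beta\to0$ along them. By Lemma \ref{entire}(3), the transitions to the blow-up are horizontally similarities. For large $m<n$ we thus obtain a symmetry of $F$ whose horizontal factor is a similarity of ratio $\approx\lambda_n/\lambda_m$, with orthogonal part close to the identity, and whose vertical stretch is $\approx r_n/r_m$. It continues along one of these rays, and far out we have $\alpha\approx\beta$ on both the ray and its image. Hence $\lambda_n/r_n\approx\lambda_m/r_m$ uniformly, which contradicts $\lambda_n/r_n\to0$.

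So the corner is balanced. Then $F(w+\cdot)$ is tame, by Lemma \ref{balanced} at small scales and by the tameness of $F$ at large scales. Choose $r_n\to0$ such that the dilations of both maps converge. For large $m<n$, Lemma \ref{rigid} gives affine maps $A,A'$ close to the identity with
\[
F(r_mAz)=F(r_nz)=F\bigl(w+r_mA'(z-w/r_n)\bigr).
\]
Far out in the direction $e$, the first and last arguments lie in a ball on which $F$ is injective. So they are the same affine function of $z$. Evaluating at $z=0$ and letting $n\to\infty$, we get $w=0$, a contradiction.

The extension is uniform in the scale. In fact, the closure of the dilations of $F$ is a compact set of tame maps, all of which extend. If a sequence in it converges to $F_\infty$, its terms are $F_\infty\circ(\phi_n,\psi_n)$, where $\phi_n,\psi_n\to id$ on all compact sets because $H$ projects onto both factors. Hence $F$ extends to a conical neighbourhood of $\overline H\setminus\{0\}$, and so to all nearby half-spaces. These extensions are simple, since an identity between two slices can be continued along a ray into $H$. They are therefore tame.

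Now fix a tame $F$ on $H$, given by Lemma \ref{balanced}. Consider the set of $u\in\R^p\setminus\{0\}$ such that the germ of $F$ at $(0,-e_1)$ extends to a tame map on $\{\langle u,x\rangle+y_1<0\}$. We have just seen that it is open. It is closed, since a limit half-space is exhausted by the approximating ones and their intersections are convex. So $F$ extends to the complement of $\{0\}\times\{y_1\geq0\}$. In the same way it extends to the complement of $\{x_1\geq0\}\times\{0\}$. These two sets have connected intersection, so $F$ extends to the complement of the origin.

Finally, Lemma \ref{rigid} provides a pair $\delta$ of contracting similarities with $F\circ\delta=F$. It fixes the origin, for otherwise $F\circ\delta$ would extend $F$ to it.
\end{proof}

We can now drop the assumption that $\widetilde M$ does not split and prove the main result.

\begin{theorem}\label{main}
Let $M$ be a compact connected Riemannian manifold with a doubly twisted structure whose foliations have dimension at least two. Then exactly one of the following holds.
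\begin{enumerate}
\item $\widetilde M$ is a doubly twisted product. The points with no holonomy are dense, and for each of them there is a normal Riemannian covering map
\[
F_1(x_0)\times_{(\rho_1,\rho_2)}F_2(x_0)\to M
\]
of degree $card(F_1(x_0)\cap F_2(x_0))$.
\item $M$, with its two foliations, is a Hopf manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
The cases are exclusive, since the two punctured axes are disjoint leaves in the universal cover of a Hopf manifold. If $\widetilde M$ splits, Theorem \ref{quotient} gives (1). Suppose that it does not.

If one of the dimensions is at least three, we may take $p\geq3$. There is a corner by Lemma \ref{exists}. If some corner has vertical type, we apply Propositions \ref{model} and \ref{hopfa} with the factors interchanged. If none has vertical type and some corner is balanced, we apply Proposition \ref{hopfc}. Otherwise every corner has horizontal type, and we apply Propositions \ref{model} and \ref{hopfb}.

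If $p=q=2$, we pass to complex surfaces, as in \cite{Jiang2}. On a finite cover both foliations are oriented, and isothermal product charts define a complex structure whose tangent bundle is a sum of two holomorphic line bundles. By \cite[Theorem C]{Beauville}, either the universal cover is a product inducing this splitting, or it is $\mathbb C^2\setminus\{0\}$ and the deck group contains a diagonal linear contraction. In the second case the projector of the splitting extends over $0$ by Hartogs' theorem. So the foliations extend to two transverse holomorphic foliations near $0$, invariant under the contraction. In adapted coordinates the contraction is a pair of maps, which Lemma \ref{linear} linearizes. We get an invariant product map on a punctured neighbourhood of $0$, and it extends to the complement of the origin by invariance.
\end{proof}

The decomposition criterion of \cite[Corollary 3.8]{GO} now holds with no exception.

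\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the structure is a global doubly twisted product if and only if some point $x_0$ has no holonomy and satisfies $F_1(x_0)\cap F_2(x_0)=\{x_0\}$.
\end{corollary}
\begin{proof}
We only have to check that no point of a Hopf manifold has both properties. Let $\delta=(\phi,\psi)$ be a contraction in the deck group. A point with no holonomy is the class of some $(x,y)$ with $x,y\neq0$. The classes of $(\phi^kx,y)$ lie in both leaves through it. They are distinct, because a deck transformation whose second factor fixes $y$ fixes the point $(0,y)$.
\end{proof}

\section{Foliations of dimension one}

In this section $p\geq3$ and $q=1$. The horizontal estimates of section 2 remain valid. So does Lemma \ref{exists}, if we omit simplicity from the definition of a corner.

\begin{proposition}\label{orbit}
If $\widetilde M$ does not split, then $\F_2$ has a closed leaf with contracting holonomy.
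\end{proposition}
\begin{proof}
Let $f$ be a corner. The line $f(0,y)$, $y\to0^-$, has infinite length. Otherwise it has an endpoint, and in a product chart there $f$ reads $(\phi(x),\psi(y))$ with $\phi$ defined around $0$. Looking at a nearby vertical line with $x_1<0$, we see that $\psi$ extends across $0$, so $f$ would extend.

We claim that along this line
\begin{equation}\label{nopole}
|\nabla_x\log\alpha|\leq C\max(1,\alpha).
\end{equation}
Otherwise, with $\zeta=\alpha^{-1/2}$ and $u=|\nabla_x\zeta|$ evaluated at $(0,y)$, there is a sequence on which $d=\zeta/u\to0$ and $\eta=(u\zeta)^{-2}\to0$. In particular $u\to\infty$. Take a horizontal geodesic of small fixed length $s_0$ whose initial direction makes an angle at most $\pi/4$ with $-e_1$ and an angle $\theta\leq3\pi/4$ with $\nabla_x\zeta$. It lies in $G$, and its endpoint stays in a compact subset of $G$.

Let $\xi$ be $\zeta$ divided by the constant $u$. Then $|S|\leq C(1+\eta d^2\xi^{-4})$. As long as $\xi\approx d+s$, formulas \eqref{hess} and \eqref{ode} show that $|\nabla\xi|-1$ and $(\xi^2)''-2$ are $O(s_0+d+\eta)$. So $\xi^2$ differs from $d^2+2ds\cos\theta+s^2$ by a small multiple of $s^2$, and $\xi\approx d+s$ persists up to $s_0$. Thus $\zeta\to\infty$ at the endpoint, which is absurd. This proves \eqref{nopole}.

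Let $m(y)$ be the maximum of $1$ and of the values of $\alpha$ on the line up to height $y$. By \eqref{nopole} and \eqref{schw}, the holonomy along the line up to that height has bounded distortion and small image on the ball $B(0,c/m(y))$, as long as it is defined there. Hence it is always defined there.

If $m$ were bounded, \eqref{mixed} would compare the length of the line with the finite length of a nearby line with $x_1<0$. So there are heights $y_n$ with $\alpha(0,y_n)=m(y_n)\to\infty$ and $f(0,y_n)\to z$. Projecting to the horizontal plaque through $z$, we get maps $k_n$ of bounded distortion on $B(0,c/m(y_n))$, with $k_n(0)\to z$, whose images contain a fixed ball about $z$. For large $j\ll n$, the map $k_j\circ k_n^{-1}$ is a holonomy map of $\F_2$ which contracts this ball into itself. Its fixed point gives the leaf.
\end{proof}

\begin{theorem}\label{flow}
Let $M$ be a compact connected Riemannian manifold with a doubly twisted structure of dimensions $p\geq3$ and $q=1$, and suppose that $\F_2$ is orientable. Then either $\widetilde M$ is a doubly twisted product, or $M$ is the union of the basin of an attracting closed leaf of $\F_2$ and one other closed leaf. In the second case $\pi_1(M)\cong\mathbb Z$.
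\end{theorem}
\begin{proof}
Suppose that $\widetilde M$ does not split, and orient $\F_2$ so that the leaf $\gamma$ of Proposition \ref{orbit} is attracting. By Lemma \ref{linear}, its basin $\mathcal B$ is the suspension of a linear contracting similarity $\phi$ of $\R^p$. We have a transverse coordinate $\pi:\mathcal B\to\R^p$, defined up to powers of $\phi$ and conformal on horizontal plaques. We claim that
\begin{equation}\label{bdry}
\|d\pi\|/|\pi|\to\infty\quad\text{at }\partial\mathcal B .
\end{equation}

Take a small round ball $D\subset\R^p\setminus\{0\}$, placed in a plaque near $\gamma$. It injects in the compact orbit space $(\R^p\setminus\{0\})/\langle\phi\rangle$ of $\mathcal B\setminus\gamma$, and the volume of its saturation tends to zero with its radius. Let $h_t$ be the holonomy from $D$ to the plaque reached by its centre after backward time $t$. Put $\eta(t)=\sup_D s\,\|dh_t\|$, where $s$ is the distance to $\partial D$.

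While $\eta$ is small, $h_t(D)$ has diameter at most $64\eta$. In fact, along a radius $\zeta^2\geq s/\eta$, so by \eqref{ode} the function $\xi=\zeta-C\eta^{3/2}s^{1/2}$ is convex for a suitable $C$, and $\xi\geq\frac12\sqrt{s/\eta}$. Put $\xi_0=\inf\xi$, which is positive by convexity, and $s_1=16\eta\xi_0^2$. Convexity gives $\xi\geq\xi_0s/s_1$ for $s\geq s_1$, whence $\int\zeta^{-2}ds\leq32\eta$.

So, while $\eta$ is small, the holonomy can be continued and $\log\eta$ is Lipschitz in $t$. By Lemma \ref{grad}(1), $h_t(D)$ has $p$-volume at least $c\eta^p$. These sets are disjoint, so $\int\eta^pdt$ is bounded by a constant times the volume of the saturation. If $D$ is small enough, $\eta$ therefore stays small and tends to zero. Covering the orbit space by the halves of finitely many such balls, we obtain \eqref{bdry}.

For $z\in\mathcal B$, choose the development $\kappa_z$ on $B(z,\rho)$ to agree with $\pi$ near $z$. It agrees with $\pi$ along each radius until the radius leaves $\mathcal B$. By \eqref{bdry} this can only happen where $\kappa_z\in\{0,\infty\}$, so all but at most two radii stay in $\mathcal B$. These radii are dense in the ball, and \eqref{bdry} now shows that $B(z,\rho)\setminus\mathcal B\subset\kappa_z^{-1}\{0,\infty\}$.

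Hence $\mathcal B$ is dense and its complement is a finite union of closed leaves. There is exactly one, because $\mathcal B$ has one end. It has codimension $p\geq3$, so $\pi_1(M)=\pi_1(\mathcal B)=\mathbb Z$.
\end{proof}

The second case occurs, for instance, in the quotient of $(\R^p\times\R)\setminus\{0\}$ by $z\mapsto z/2$.

\begin{corollary}\label{conj}
Let $M$ be a compact connected Riemannian manifold of dimension at least four with a smooth doubly twisted structure. If $\pi_1(M)$ has no infinite cyclic subgroup of finite index, then $\widetilde M$ is a doubly twisted product. In particular, if $M$ is simply connected, the structure is a global doubly twisted product.
\end{corollary}
\begin{proof}
If both foliations have dimension at least two, apply Theorem \ref{main}. Otherwise apply Theorem \ref{flow} to $M$ or to a double cover.
\end{proof}

The last assertion is the smooth globalization conjecture of \cite{Jiang2}, together with the case of dimension four. The example of \cite{Jiang1} shows that it fails in dimension three.

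\end{document}
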